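\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\cE}{\mathcal E}

\title[A short proof of volume comparison and rigidity]{A short proof of volume comparison and rigidity for graphs with positive Bakry--\'Emery curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the entropy and volume bound of Ding, Liu, and Zhou for weighted graphs with positive Bakry--\'Emery curvature, including its equality case. The bound is an integral of harmonic means, and it follows from the reverse Poincar\'e inequality at the two ends of an edge. When equality holds, the test functions of the proof supply the coordinates of a hypercube. We also recover the sharp bound $|V|\le2^d$ and its rigidity for the unnormalized and the normalized Laplacian, with no case distinction on vertex degrees.
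\end{abstract}
\maketitle

\section{Introduction}
Among closed $n$-manifolds with Ricci curvature at least $n-1$, the unit sphere has the largest volume, and no other manifold attains it \cite{Petersen}. Ding, Liu, and Zhou \cite{DLZ} recently found the counterpart for graphs. A connected graph with maximum degree $d$ and Bakry--\'Emery curvature at least that of the hypercube $H_d$ has no more than $2^d$ vertices, and $H_d$ is the only extremal graph. They deduce this from an entropy comparison for weighted graphs. The purpose of this article is to prove their theorems, in full, by a shorter argument.

\subsection{Bakry--\'Emery curvature on graphs}
The condition $\CD(K,\infty)$ of Bakry and \'Emery \cite{BE,BGL} expresses a lower Ricci bound through the Laplacian alone, so it makes sense on a graph. For $K=0$ and bounded degree it implies volume doubling, by work of Guo, Huang, and Huang \cite{GHH}; see \cite{DLZ2} for weighted graphs.

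For $K>0$, Liu, M\"unch, and Peyerimhoff \cite[Corollary~2.2]{LMP18} showed that a connected, locally finite graph with weighted degrees at most $D$ has diameter at most $2D/K$. Such a graph is finite, so nothing is lost by considering only finite graphs. The same authors characterized the hypercube by equality in this bound, and also by the multiplicity of the eigenvalue $K$ \cite{LMP}.

\subsection{Main results}
Throughout, $G=(V,b,m)$ is a finite connected graph with symmetric edge weights $b$ and positive vertex masses $m$. Its jump rates and its Laplacian are
\[
 q(x,y)=\frac{b(x,y)}{m(x)},\qquad
 Lf(x)=\sum_{y\sim x}q(x,y)\bigl(f(y)-f(x)\bigr).
\]
Let $d_x$ be the number of neighbors of $x$, and put $\Deg(x)=\sum_{y\sim x}q(x,y)$, $\vol(G)=\sum_xm(x)$, and $\pi=m/\vol(G)$. We write $d$, $D$, $m_{\max}$ for the maxima of $d_x$, $\Deg(x)$, $m(x)$, and $d_\pi$, $D_\pi$ for the $\pi$-averages of the first two. The entropy of a probability measure $p$ is $H(p)=-\sum_xp(x)\log p(x)$. Finally, set
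\[
 F(a)=\frac a2\int_0^1\frac{\log(a(1-\sigma^2))}{a(1-\sigma^2)-1}\dd\sigma
 \qquad(a>0).
\]

The following statement combines Theorems~1.1, 5.2, and~6.4 of \cite{DLZ}.

\begin{theorem}[Weighted comparison and rigidity]\label{thm:main}
Assume $|V|\ge2$ and $\CD(K,\infty)$ with $K>0$. Then
\begin{equation}\label{eq:main}
 \log\frac{\vol(G)}{m_{\max}}\le H(\pi)
 \le\frac{2D_\pi}{K}F\left(\frac{Kd_\pi}{2D_\pi}\right)
 \le\frac{2D}{K}F\left(\frac{Kd}{2D}\right).
\end{equation}
Moreover, these three conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the middle inequality in \eqref{eq:main} is an equality;
\item all inequalities in \eqref{eq:main} are equalities;
\item the underlying graph is $H_d$, the mass $m$ is constant, and $q=K/2$ on every edge.
\end{enumerate}
\end{theorem}

For a simple graph $(V,E)$, take $b=1$ on edges. The choice $m=1$ gives the unnormalized Laplacian, and $m(x)=d_x$ gives the normalized one. The next two results are Theorems~1.2 and~1.3 of \cite{DLZ}.

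\begin{theorem}[Unnormalized Laplacian]\label{thm:unnormalized}
If the unnormalized Laplacian of a finite connected simple graph satisfies $\CD(2,\infty)$, then $|V|\le2^{\bar d}\le2^d$, where $\bar d=2|E|/|V|$. Each of the equalities $|V|=2^{\bar d}$ and $|V|=2^d$ characterizes hypercubes.
\end{theorem}

\begin{theorem}[Normalized Laplacian]\label{thm:normalized}
If the normalized Laplacian of a finite connected simple graph with $|V|\ge2$ satisfies $\CD(2/d,\infty)$, then $|V|\le2^d$, with equality exactly for $H_d$.
\end{theorem}

\subsection{Proof strategy and related work}
We join the heat kernels at two adjacent vertices by a line segment. Then $H(\pi)$ is an integral of the Fisher information along these segments, and the reverse Poincar\'e inequality bounds that Fisher information by a rational function. One substitution turns the result into an integral of harmonic means. This integral is $F$, written in a form whose concavity and monotonicity are evident.

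The entropy production formula from which we start is \cite[Proposition~3.2]{DLZ}, and the use of the reverse Poincar\'e inequality also comes from that paper. Estimating divergences through variances along a segment of mixtures is an idea of Nishiyama \cite{Nishiyama} and Nishiyama--Sason \cite{NS}. The closest precedent for our Proposition~\ref{prop:edge} is an intermediate step in the proof of \cite[Proposition~4.3]{DLZ}. That step serves only the normalized Laplacian there, and it is immediately integrated along the segment and weakened to a geometric-mean bound. We keep it in pointwise form and derive all three theorems from it. This simplifies the argument in three places.
\begin{enumerate}[label=(\arabic*)]
\item The inequality \eqref{eq:main} no longer needs chi-square divergences, the contrast variables, or the auxiliary function $\varphi$ with its concavity and growth estimates \cite[Sections~4 and~5]{DLZ}.
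\item In the equality case, the test functions give an explicit isomorphism onto $\{\pm1\}^d$. This replaces both the short-time analysis of the heat kernel in \cite[Section~6]{DLZ} and the appeal to the diameter rigidity theorem of \cite{LMP}.
\item For the normalized Laplacian, a spanning tree reduces the theorem to one scalar inequality. The curvature computations near leaves and the case analysis in \cite[Section~8 and Appendix~A]{DLZ} disappear.
\end{enumerate}
Beyond basic properties of finite Markov chains, everything we use is proved below.

\subsection*{Use of artificial intelligence}
This article was written by an AI system.

\section{Preliminaries}
Let $\vec E$ be the set of ordered pairs of adjacent vertices. For $(x,y)\in\vec E$, put
\[
 \omega_{xy}=\pi(x)q(x,y)=\omega_{yx},\qquad a_{xy}=\frac{K}{2q(x,y)}.
\]
Then
\begin{equation}\label{eq:sums}
 \sum_{\vec E}\omega_{xy}=D_\pi,\qquad
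 \sum_{\vec E}\omega_{xy}a_{xy}=\frac{Kd_\pi}2.
\end{equation}
The Bakry--\'Emery operators are
\begin{align*}
 2\Gamma(f,g)(x)&=\sum_{y\sim x}q(x,y)(f(y)-f(x))(g(y)-g(x)),\\
 2\Gamma_2(f,g)&=L\Gamma(f,g)-\Gamma(f,Lg)-\Gamma(g,Lf).
\end{align*}
We abbreviate $\Gamma f=\Gamma(f,f)$ and $\Gamma_2f=\Gamma_2(f,f)$. The condition $\CD(K,\infty)$ says that $\Gamma_2f\ge K\Gamma f$ on $V$ for all $f$. We assume it from now on, with $K>0$ and $|V|\ge2$.

Write $p(f)=\sum_zp(z)f(z)$ and $\langle f,g\rangle=\pi(fg)$. Summation by parts gives $\pi(\Gamma(f,g))=-\langle f,Lg\rangle$, and $Lf=0$ only for constant $f$. Let $P_t=\ee^{tL}$, and define probability measures $p_t^x$ by $P_tf(x)=p_t^x(f)$. They have full support for $t>0$ and converge to $\pi$ as $t\to\infty$.

The next inequality is classical \cite[Section~4.7]{BGL}. We include its proof because we need the equality case.

\begin{lemma}[Reverse Poincar\'e inequality]\label{lem:reverse}
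For every function $f$, every $x\in V$, and $t>0$,
\[
 P_t(f^2)(x)\ge(P_tf(x))^2+\frac{\ee^{2Kt}-1}{2K}
 \sum_{y\sim x}q(x,y)\bigl(P_tf(y)-P_tf(x)\bigr)^2.
\]
If equality holds for some $x$ and $t$, then $\Gamma_2f=K\Gamma f$ on $V$.
\end{lemma}
\begin{proof}
The function $\psi(r)=P_r\bigl((P_{t-r}f)^2\bigr)(x)$ satisfies
\[
 \psi'(r)=2P_r\Gamma(P_{t-r}f)(x),\qquad
 \psi''(r)=4P_r\Gamma_2(P_{t-r}f)(x)\ge2K\psi'(r).
\]
Hence $\psi'(r)\ge\ee^{2Kr}\psi'(0)$, and integration over $[0,t]$ gives the inequality. Equality forces $\psi''(t)=2K\psi'(t)$. Then the nonnegative function $\Gamma_2f-K\Gamma f$ has mean zero under $p_t^x$, so it vanishes.
\end{proof}

\section{Entropy and its evolution along edges}
For $(x,y)\in\vec E$, $t>0$, and $0<s<1$, define the Fisher information
\[
 R_{xy}(t,s)=\sum_z\frac{(p_t^y(z)-p_t^x(z))^2}{(1-s)p_t^x(z)+sp_t^y(z)}.
\]

\begin{proposition}\label{prop:entropy}
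We have
\[
 H(\pi)=\frac12\sum_{\vec E}\omega_{xy}\int_0^\infty\!\!\int_0^1R_{xy}(t,s)\dd s\dd t.
\]
\end{proposition}
\begin{proof}
The function $h(t)=\sum_x\pi(x)H(p_t^x)$ tends to $0$ as $t\downarrow0$ and to $H(\pi)$ as $t\to\infty$. For each $z$, the function $u_z(x)=p_t^x(z)$ solves $\partial_tu_z=Lu_z$. Therefore
\[
 h'(t)=-\sum_z\langle1+\log u_z,Lu_z\rangle
 =\frac12\sum_{\vec E}\omega_{xy}\sum_z
 \bigl(u_z(y)-u_z(x)\bigr)\log\frac{u_z(y)}{u_z(x)}.
\]
Since $(\beta-\alpha)\log(\beta/\alpha)=\int_0^1\frac{(\beta-\alpha)^2}{(1-s)\alpha+s\beta}\dd s$, the inner sum equals $\int_0^1R_{xy}(t,s)\dd s$. Now integrate in $t$.
\end{proof}

\section{An edge estimate from curvature}

\begin{proposition}\label{prop:edge}
For $(x,y)\in\vec E$, $t>0$, and $0<s<1$,
\begin{equation}\label{eq:edge}
 R_{xy}(t,s)\le\frac{4}{(\ee^{2Kt}-1)u+v},
 \qquad\text{where}\quad
 u=\frac{1-s}{a_{xy}}+\frac s{a_{yx}},\quad v=4s(1-s).
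\end{equation}
\end{proposition}
\begin{proof}
Write $R=R_{xy}(t,s)$ and $\nu=(1-s)p_t^x+sp_t^y$, and consider
\begin{equation}\label{eq:test}
 f_s=\frac{p_t^y-p_t^x}{\nu}.
\end{equation}
Then $\nu(f_s)=0$ and $\nu(f_s^2)=P_tf_s(y)-P_tf_s(x)=R$. It follows that $P_tf_s(x)=-sR$ and $P_tf_s(y)=(1-s)R$. Apply Lemma~\ref{lem:reverse} at $x$ and at $y$, keeping only the edge $\{x,y\}$ in each sum:
\begin{equation}\label{eq:ends}
 p_t^x(f_s^2)\ge\left(s^2+\frac{\ee^{2Kt}-1}{4a_{xy}}\right)R^2,\qquad
 p_t^y(f_s^2)\ge\left((1-s)^2+\frac{\ee^{2Kt}-1}{4a_{yx}}\right)R^2.
\end{equation}
Averaging with weights $1-s$ and $s$ gives $R\ge\frac14\bigl(v+(\ee^{2Kt}-1)u\bigr)R^2$.
\end{proof}

To integrate \eqref{eq:edge}, we use the identities
\begin{equation}\label{eq:integral}
 \int_0^\infty\frac{2K\dd t}{(\ee^{2Kt}-1)u+v}
 =\int_0^1\frac{\mathrm dw}{(1-w+wu)(1-w+wv)}
 =\frac{\log(v/u)}{v-u}\qquad(u,v>0),
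\end{equation}
where the last quotient means $1/u$ if $u=v$. The first is the substitution $\ee^{2Kt}-1=vw/(1-w)$, and the second follows by partial fractions. For $v=4s(1-s)$ we have $1-w+wv=1-w(1-2s)^2$. We therefore define, for $(w,s)\in(0,1)^2$ and $a,a'>0$,
\[
 \mathrm d\mu=\frac{\mathrm dw\dd s}{1-w(1-2s)^2},\qquad
 \Phi(a,a')=\int\frac{\mathrm d\mu}{1-w+w\left(\frac{1-s}a+\frac s{a'}\right)}.
\]
The measure $\mu$ is invariant under $s\mapsto1-s$, and its mass is $\sum_{n\ge0}\frac1{(n+1)(2n+1)}=2\log2$. Thus $\Phi$ is finite, symmetric, and increasing in each variable. Taking $u=1/a$ in \eqref{eq:integral} and putting $\sigma=|1-2s|$, we find
\begin{equation}\label{eq:F}
 F(a)=\frac12\Phi(a,a)=\frac12\int\frac{\mathrm d\mu}{1-w+w/a}.
\end{equation}
In particular $F(1)=\log2$. Also, $F$ is strictly concave, because the integrand is strictly concave in $a$.

\section{Weighted volume comparison}

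\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:main}]
Propositions~\ref{prop:entropy} and~\ref{prop:edge}, together with \eqref{eq:integral}, give
\begin{equation}\label{eq:edgewise}
 H(\pi)\le\frac1K\sum_{\vec E}\omega_{xy}\Phi(a_{xy},a_{yx}).
\end{equation}
By convexity of $r\mapsto1/r$, the integrand of $\Phi(a,a')$ is at most
\[
 \frac{1-s}{1-w+w/a}+\frac{s}{1-w+w/a'}.
\]
The symmetry of $\mu$ and \eqref{eq:F} then show that $\Phi(a,a')\le F(a)+F(a')$. Using $\omega_{xy}=\omega_{yx}$, and then Jensen's inequality with \eqref{eq:sums}, we obtain
\begin{equation}\label{eq:jensen}
 H(\pi)\le\frac2K\sum_{\vec E}\omega_{xy}F(a_{xy})
 \le\frac{2D_\pi}KF\left(\frac{Kd_\pi}{2D_\pi}\right)
 =\frac12\int\frac{\mathrm d\mu}{(1-w)\frac{K}{2D_\pi}+\frac w{d_\pi}}.
\end{equation}
The last expression increases with $d_\pi$ and with $D_\pi$, which gives the third inequality in \eqref{eq:main}. The first holds because $\pi\le m_{\max}/\vol(G)$.
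\end{proof}

\section{Weighted volume rigidity}
Let $\cE=\{g:Lg=-Kg\}$. The following facts are known \cite[Section~2.1]{LMP}, and their proof is short.

\begin{lemma}\label{lem:eigen}
If $\Gamma_2f=K\Gamma f$ on $V$, then $f-\pi(f)\in\cE$. If $g,g'\in\cE$, then $\Gamma(g,g')$ is constant.
\end{lemma}
\begin{proof}
The symmetric form $\pi\bigl(\Gamma_2(f,g)-K\Gamma(f,g)\bigr)=\langle Lf+Kf,Lg\rangle$ is positive semidefinite. If it vanishes at $(f,f)$, it vanishes at $(f,g)$ for all $g$. Then $Lf+Kf$ is constant, and the constant is $K\pi(f)$.

For $g\in\cE$ we have $L\Gamma g=2(\Gamma_2g-K\Gamma g)\ge0$. Since $\pi(L\Gamma g)=0$, it follows that $L\Gamma g=0$, so $\Gamma g$ is constant. Polarization gives the second claim.
\end{proof}

\begin{lemma}\label{lem:coordinate}
Assume condition \textup{(i)} of Theorem~\ref{thm:main}. Then $m$ is constant and $q=K/2$ on $\vec E$. For each edge $\{x,y\}$ there is a $\{\pm1\}$-valued $g\in\cE$ such that $y$ is the only neighbor of $x$ with $g(y)\ne g(x)$.
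\end{lemma}
\begin{proof}
Equality in Jensen's inequality in \eqref{eq:jensen} makes $q$ a constant $q_0$ on $\vec E$. Since $m(x)q(x,y)=m(y)q(y,x)$ and $G$ is connected, $m$ is constant. Equality also holds in \eqref{eq:edgewise}, and hence, by continuity, in \eqref{eq:edge} for all edges and all $t,s$. So $R>0$, and both inequalities in \eqref{eq:ends} are equalities.

Fix $(x,y)\in\vec E$ and $t>0$. By Lemmas~\ref{lem:reverse} and~\ref{lem:eigen}, $f_s-\pi(f_s)\in\cE$. The increments of $P_tf_s$ are therefore $\ee^{-Kt}$ times those of $f_s$. The terms discarded in \eqref{eq:ends} vanish, so $f_s$ changes along $\{x,y\}$ and along no other edge at $x$ or $y$.

Let $g$ be the multiple of $f_s-\pi(f_s)$ with $g(x)-g(y)=2$. It does not depend on $s$: the difference of two such functions lies in $\cE$ and has $\Gamma=0$ at $x$, so it is constant by Lemma~\ref{lem:eigen}, and hence zero. The equation $Lg=-Kg$ at $x$ and $y$ gives $g(x)=2q_0/K=-g(y)$. Thus $q_0=K/2$, $g(x)=1$, and $g(y)=-1$.

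Finally, \eqref{eq:test} gives the identity
\[
 f_{1/3}\,f_{2/3}=3\,(f_{1/3}-f_{2/3}).
\]
Both $f_{1/3}$ and $f_{2/3}$ are nonconstant affine functions of $g$. So all values of $g$ are roots of one polynomial of degree two, and these roots must be $1$ and $-1$.
\end{proof}

\begin{proof}[Proof of the equality case in Theorem~\ref{thm:main}]
Under (iii), every term of \eqref{eq:main} equals $d\log2$, so (ii) holds. Clearly (ii) implies (i).

Assume (i). Choose a vertex $o$ of degree $d$, and let $g_1,\dots,g_d$ be the functions given by Lemma~\ref{lem:coordinate} for the edges at $o$, with $x=o$. For $i\ne j$, the function $\Gamma(g_i,g_j)$ vanishes at $o$, and hence everywhere by Lemma~\ref{lem:eigen}.

Let $z\in V$. Since $g_i=\pm1$ and $q=K/2$, the equation $Lg_i(z)=-Kg_i(z)$ says that exactly one neighbor $z_i$ of $z$ has $g_i(z_i)\ne g_i(z)$. If $z_i=z_j$ with $i\ne j$, then $\Gamma(g_i,g_j)(z)=\pm K$, which is impossible. So $z_1,\dots,z_d$ are distinct, and they are all the neighbors of $z$.

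Consequently $(g_1,\dots,g_d):V\to\{\pm1\}^d$ maps the neighbors of each vertex bijectively onto the neighbors of its image in $H_d$. As $H_d$ is connected, this map is onto. Moreover $d_\pi=d$ and $D_\pi=Kd/2$, so (i) reads $\log|V|=d\log2$. The map is therefore bijective, and it is a graph isomorphism.
\end{proof}

\section{Application to the unnormalized Laplacian}

\begin{proof}[Proof of Theorem~\ref{thm:unnormalized}]
A single vertex is $H_0$, so let $|V|\ge2$. Here $K=2$, the measure $\pi$ is uniform, and $d_\pi=D_\pi=\bar d$. The middle inequality of \eqref{eq:main} becomes $\log|V|\le\bar d\log2$, with equality exactly for hypercubes. Since $\bar d\le d$, the equality $|V|=2^d$ implies $|V|=2^{\bar d}$. Hypercubes satisfy both.
\end{proof}

\section{Application to the normalized Laplacian}
Now $\pi$ need not be uniform, so $\log|V|$ may exceed $H(\pi)$. Following \cite[Lemma~8.3]{DLZ}, we bound the excess by a sum over vertices. We then compensate each vertex with a single edge of a spanning tree. This uses the next inequality, proved in Appendix~\ref{app}.

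\begin{lemma}\label{lem:scalar}
For $0<a\le1$, we have $2\log2-\Phi(1,a)\ge1-a+a\log a$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:normalized}]
Put $M=2|E|$, $a_x=d_x/d\le1$, and $\eta=d|V|/M$. Then $\pi(x)=da_x/M$ and $\eta-1=\frac dM\sum_x(1-a_x)$. From $\log\eta\le\eta-1$ we get
\begin{equation}\label{eq:vertices}
 \log|V|-H(\pi)=\log\eta+\sum_x\pi(x)\log a_x
 \le\frac dM\sum_x(1-a_x+a_x\log a_x).
\end{equation}
With $K=2/d$ we have $a_{xy}=a_x$ and $\omega_{xy}=1/M$, so \eqref{eq:edgewise} gives
\begin{equation}\label{eq:edges}
 d\log2-H(\pi)\ge\frac dM\sum_{\{x,y\}\in E}\bigl(2\log2-\Phi(a_x,a_y)\bigr).
\end{equation}
Each term of this sum is nonnegative, since $\Phi(a_x,a_y)\le\Phi(1,1)=2\log2$.

Root a spanning tree at a vertex of degree $d$. The root contributes zero to the last sum in \eqref{eq:vertices}. If $x$ is any other vertex and $y$ is its parent, then $\Phi(a_x,a_y)\le\Phi(1,a_x)$. By Lemma~\ref{lem:scalar}, the term of $x$ in \eqref{eq:vertices} is thus at most the term of $\{x,y\}$ in \eqref{eq:edges}. Different vertices use different edges, so $\log|V|\le d\log2$.

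If $|V|=2^d$, then equality holds in \eqref{eq:vertices}. Hence $\eta=1$ and the graph is $d$-regular. As $2D/K=d$, both ends of \eqref{eq:main} equal $d\log2$, and Theorem~\ref{thm:main} shows that the graph is $H_d$. Conversely, $H_d$ has $2^d$ vertices.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:scalar}}\label{app}
Both sides vanish at $a=1$. Let $a<1$, and put $\eps=1/a-1$ and $A=1-w(1-2s)^2$. All double integrals below are over $(0,1)^2$, with respect to $\mathrm dw\dd s$. Since
\[
 \iint\sqrt{ws}=\frac49,\qquad\iint A=\frac56,\qquad\iint wsA=\frac7{36},
\]
the Cauchy--Schwarz inequality gives
\[
 2\log2-\Phi(1,a)=\iint\frac{ws}{(\eps^{-1}+ws)A}
 \ge\frac{(4/9)^2}{\frac5{6\eps}+\frac7{36}}
 =\frac{64(1-a)}{63+207a}\ge\frac{3(1-a)}{3+10a}.
\]
On the other hand, the logarithmic mean $\Lambda=(a-1)/\log a$ satisfies
\[
 \Lambda\le\frac{1+4\sqrt a+a}6
 =a+\frac3{10}-\frac56\left(\sqrt a-\frac25\right)^2\le a+\frac3{10}.
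\]
The first step is Carlson's inequality \cite{Carlson}. For $a=\ee^{-2r}$ it reads $3\sinh r\le r(2+\cosh r)$, which holds coefficient by coefficient in the Taylor series. Therefore
\[
 1-a+a\log a=(1-a)\left(1-\frac a\Lambda\right)\le\frac{3(1-a)}{3+10a},
\]
and the lemma follows. \qed

\begin{thebibliography}{99}
\bibitem{BE} D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BGL} D.~Bakry, I.~Gentil, and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem{Carlson} B.~C. Carlson, \emph{The logarithmic mean}, Amer. Math. Monthly \textbf{79} (1972), 615--618.

\bibitem{DLZ} Y.~Ding, S.~Liu, and C.~Zhou, \emph{Entropy estimates and volume rigidity for graphs with positive Bakry--\'Emery curvature}, arXiv:2610.23417 (2026).

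\bibitem{DLZ2} Y.~Ding, S.~Liu, and C.~Zhou, \emph{Wang's log-Harnack inequality for Markov chains and its applications}, arXiv:2611.02010 (2026).

\bibitem{GHH} Q.~Guo, X.~Huang, and Y.~C. Huang, \emph{Nonnegative Bakry--\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities}, arXiv:2607.15522 (2026).

\bibitem{LMP18} S.~Liu, F.~M\"unch, and N.~Peyerimhoff, \emph{Bakry--\'Emery curvature and diameter bounds on graphs}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No.~67.

\bibitem{LMP} S.~Liu, F.~M\"unch, and N.~Peyerimhoff, \emph{Rigidity properties of the hypercube via Bakry--\'Emery curvature}, Math. Ann. \textbf{388} (2024), 1225--1259; arXiv:1705.06789.

\bibitem{Nishiyama} T.~Nishiyama, \emph{A new lower bound for Kullback--Leibler divergence based on Hammersley--Chapman--Robbins bound}, arXiv:1907.00288 (2019).

\bibitem{NS} T.~Nishiyama and I.~Sason, \emph{On relations between the relative entropy and $\chi^2$-divergence, generalizations and applications}, Entropy \textbf{22} (2020), 563; arXiv:2004.11197.

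\bibitem{Petersen} P.~Petersen, \emph{Riemannian geometry}, 3rd ed., Grad. Texts in Math. 171, Springer, 2016.
\end{thebibliography}
\end{document}
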